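# Resummed Loop Effects and Vacuum Instability in Pseudo-Supersymmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the effective potential of a 5D supersymmetric gauge theory on a circle with any number of 3-branes, each at an arbitrary position and each preserving an arbitrary half of the bulk supersymmetry. Brane matter loops and brane expectation values are summed to all orders, so the result is exact in the limit of many flavours. We prove that, unless all branes preserve the same supersymmetry, the potential decreases strictly with the gauge self-energy on each brane. Hence all charged brane scalars are tachyonic, and the vacuum energy is negative on the whole classical moduli space. With enough flavours the potential has no local minimum, and its infimum is a sum of Scherk–Schwarz energies. The Casimir force in the symmetric phase is attractive. For two antipodal branes, the two-loop scalar mass squared and the three-loop Casimir energy are $-1/4$ times the values in the literature, and we locate the source of the difference. We also obtain the masses of the bulk scalars.

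## 1 Introduction

A brane that carries chiral matter is compatible with only half of the supersymmetry of a five-dimensional bulk. If different branes select different halves, no supercharge survives, yet no local counterterm can detect the breaking. This mechanism, known as pseudo-supersymmetry [1], models supersymmetry breaking by intersecting D-branes and leads to calculable soft terms.

The radiative corrections were studied by Klein [2] for two antipodal branes on a circle of radius $R$, preserving complementary supersymmetries. At the first non-vanishing order he found

$$m^2\propto+\frac{\ln(2\pi Rm_S)-1.1}{(2\pi R)^2},\qquad E\propto+\frac{(\ln(2\pi Rm_S)-1.7)^2+0.2}{(2\pi R)^4}\tag{1.1}$$

for the brane scalar mass and the Casimir energy, where $m_S$ is the cutoff. He concluded that the scalars are stable and that the branes repel. We know of no later calculation that goes beyond this one.

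More is known about neighbouring problems. Gauge mediation across an interval was computed in [3] and expressed through current correlators in [4]. Brane kinetic terms were included in Casimir energies and brane-to-brane potentials in [5, 6], and radiatively induced ones in [7]. When the misalignment is imposed by boundary conditions, one obtains Scherk–Schwarz breaking. The gauge multiplet then gives positive scalar masses [8] and a negative energy [9]; see [10] for an M-theory analogue. In the theory-space version of non-local breaking, the signs depend on ultraviolet physics [11].

In this article we allow arbitrary numbers, positions and orientations of branes. We sum all insertions of brane loops and determine the potential on the entire classical moduli space. Our main result is an inequality: on every brane, the gaugino that couples to the matter has a larger propagator than it would have if the branes were aligned. This makes every charged brane scalar tachyonic and places the potential between zero and an explicit, sharp lower bound. An expansion in closed paths then shows that the branes attract. In particular, both signs in (1.1) have to be reversed.

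We take from [2] the idea of comparing with the aligned theory, so that only gaugino diagrams need to be computed. The transfer-matrix method [12] and the multiple-scattering expansion [13] are standard. Our use of the latter resembles the lattice proof of the diamagnetic inequality [14].

Section 2 defines the model and the approximation. Section 3 derives the resummed potential, section 4 proves the inequality and applies it to the brane scalars, and section 5 treats the Casimir energy. Three appendices contain the manipulations of the determinant, the loop integrals and the comparison with [2].

## 2 Pseudo-supersymmetry with several branes

Let $y=x^5$ have period $L=2\pi R$. There are $N\ge2$ branes at $y_1<\dots<y_N$. They cut the circle into arcs of length $l_a=y_{a+1}-y_a$, with $a$ taken cyclically. The gauge group $G$ is simple or $U(1)$. The bulk vector multiplet consists of $A_M$, a real scalar $\Sigma$, an $SU(2)_R$ doublet of Weyl spinors $\lambda_i$ and an auxiliary triplet $\vec X$. With canonical normalization and $g_4^2=g_5^2/L$,

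$$\mathcal L_{\rm bulk}=-\tfrac14F_{MN}^2-\tfrac12(\mathcal D_M\Sigma)^2+\tfrac12\vec X^2-i\bar\lambda_i\bar\sigma^m\mathcal D_m\lambda_i-\tfrac12\big(\epsilon^{ij}\lambda_i\nabla\lambda_j+{\rm h.c.}\big),\tag{2.1}$$

where $\nabla=\mathcal D_5+\mu$ and $\mu=g_5\,{\rm ad}\,\Sigma$ is a Hermitian matrix.

The supersymmetry preserved by brane $a$ is specified by a unit doublet $u_a$. We write

$$P_a=u_au_a^\dagger=\tfrac12(1+\vec n_a\cdot\vec\sigma),\qquad \vec n_a\cdot\vec n_b=\cos\theta_{ab},\qquad |u_a^\dagger u_b|^2=\cos^2\tfrac{\theta_{ab}}2 .\tag{2.2}$$

The brane carries massless chiral multiplets $(\phi_a,\psi_a)$ in an anomaly-free representation with ${\rm tr}\,t^A=0$ and ${\rm tr}\,t^At^B=T_a\delta^{AB}$, $T_a>0$. An $SU(2)_R$ rotation of the coupling in [2, 3] gives

$$\begin{aligned}\mathcal L_a=\delta(y-y_a)\Big[&-|\mathcal D_m\phi_a|^2-i\bar\psi_a\bar\sigma^m\mathcal D_m\psi_a+\big(i\sqrt2\,g_5\,\phi_a^\dagger(u_a^\dagger\lambda)\psi_a+{\rm h.c.}\big)\\&+g_5\,\phi_a^\dagger(\vec n_a\cdot\vec X+\mathcal D_5\Sigma)\phi_a\Big].\end{aligned}\tag{2.3}$$

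The model of [2] is the case $N=2$, $l_1=l_2=\pi R$, $\theta_{12}=\pi$, which we call the *antipodal model*. As in [2], we assume $m_Sl_a\gg1$ and neglect gravity. We also drop the goldstino couplings, which are suppressed by powers of $m_S$. We always assume that the $\vec n_a$ are not all equal. The theory obtained by making them equal is called *aligned* and is marked by a superscript $\parallel$.

Since the branes do not overlap, eliminating $\vec X$ produces no term containing $\vec n_a\cdot\vec n_b$ with $a\ne b$. The orientations therefore enter only through the Yukawa couplings. The scalar potential is a square, and the classical moduli space consists of the solutions of

$$\mathcal D_5\Sigma^A=g_5\sum_a\phi_a^\dagger t^A\phi_a\,\delta(y-y_a).\tag{2.4}$$

To organize the loop expansion, take $n_f$ copies of the matter content, holding $g_5^2n_f$ fixed as well as $g_5$ times each background field. The integral over the brane fields is Gaussian. It produces an action for the bulk fields which, after rescaling them by $1/g_5$, is proportional to $n_f$. The leading potential on the moduli space is the one-loop determinant of this action, and this is the quantity we compute.

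It contains all orders in $g_4^2T_a\ln(Lm_S)$ and in $g_5\phi_a$, with corrections of relative order $1/n_f$. Its lowest terms are the complete two-loop masses and three-loop energy for *any* number of flavours. The reason is that a supersymmetry-breaking diagram must involve two branes, and at those orders the branes are joined by exactly two bulk lines.

## 3 Resummed corrections to the bulk Lagrangian

Integrating out the fields on brane $a$ gives $u_a^\dagger\lambda$ a localized kinetic term. At Euclidean four-momentum $p$ its coefficient is $K_a/p^2$, where

$$K_a^{AB}=p^2z_a(p)\,\delta^{AB}+2g_5^2\,\phi_a^\dagger t^Bt^A\phi_a,\qquad z_a(p)=\frac{g_5^2T_a}{8\pi^2}\ln\frac{m_S}{p}.\tag{3.1}$$

The first term is the matter loop, renormalized to vanish at $m_S$ as in eq. (3.3) of [2]. The second comes from the exchange of $\psi_a$.

We define $\int_p=\frac1{8\pi^2}\int_0^{m_S}p^3dp$. In this range $K_a$ is a positive definite Hermitian matrix. Our inequalities use only this property, so a non-negative tree-level kinetic term may be added to $z_a$. The integrands fall off like $e^{-2p\min l_a}$, see (5.1). When quoting closed forms we extend the integrals to infinity, at an exponentially small cost.

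The gauginos contribute $-\int_p\ln\det\mathcal O$ to the potential (appendix A), with

$$\mathcal O=\begin{pmatrix}p&\nabla^\dagger\\-\nabla&p\end{pmatrix}+\frac1p\sum_a\delta(y-y_a)\begin{pmatrix}K_aP_a&0\\0&K_a^T(1-P_a)\end{pmatrix}.\tag{3.2}$$

This operator acts on pairs $\Psi=(f,h)$ of adjoint $SU(2)_R$ doublets. Pauli matrices acting on the pair are denoted by $\tau_i$.

The bosonic determinant is independent of the $u_a$. In the aligned theory supersymmetry is unbroken, the moduli space is not lifted, and the bosons cancel the gauginos. Therefore

$$V=\int_p\mathcal E,\qquad \mathcal E=-\ln\frac{\det\mathcal O}{\det\mathcal O^\parallel}.\tag{3.3}$$

The determinants reduce to finite ones. Choose the gauge $A_5=0$, so that the Wilson line $W$ appears in the periodicity condition. By (2.4), $\mu$ has a constant value $\mu_a$ on each arc. A solution of $\mathcal O\Psi=0$ is carried along arc $a$ by $B_a$ and across brane $a$ by $1+\mathcal N_a$, where

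$$B_a=e^{\,l_a(p\tau_1-\mu_a\tau_3)},\qquad \mathcal N_a=\frac1p\begin{pmatrix}0&K_a^T(1-P_a)\\K_aP_a&0\end{pmatrix},\qquad\mathcal N_a^2=0.\tag{3.4}$$

The components $P_af$ and $(1-P_a)h$, which multiply the delta function in (3.2), are continuous at $y_a$. No regularization of the brane is needed. In appendix A we show that

$$\boxed{\;V=-\int_p\ln\frac{\det(1-\mathcal M)}{\det(1-\mathcal M^\parallel)},\qquad \mathcal M=W\,B_N(1+\mathcal N_N)\cdots B_1(1+\mathcal N_1).\;}\tag{3.5}$$

Let us evaluate this for two branes at relative angle $\theta$, with $\mu=0$, $W=1$ and $K_a=2p\kappa_a\mathbb 1$. This covers the origin of moduli space, where $\kappa_a=pz_a/2$. For $G=U(1)$ it covers the whole moduli space.

Put both $\vec n_a$ in the 1–3 plane and rotate the $SU(2)_R$ frame at each brane so that $\mathcal N_a=\kappa_a(\tau_1-i\tau_2\sigma_3)$. The arc matrices become $\exp(pl_1\tau_1+i\theta\sigma_2/2)$ and $\exp(pl_2\tau_1-i\theta\sigma_2/2)$. All factors commute with $\tau_1\sigma_2$. On its two eigenspaces $\sigma_2=\pm\tau_1$, and $\mathcal M$ is a unimodular $2\times2$ matrix. Its trace gives $\det(1-\mathcal M)=2-{\rm tr}\,\mathcal M=-4Z(\pm\theta)$, where

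$$Z(\theta)=\sinh^2\tfrac{pL}2+\tfrac12(\kappa_1+\kappa_2)\sinh pL+\kappa_1\kappa_2\sinh\!\big(pl_1+\tfrac{i\theta}2\big)\sinh\!\big(pl_2-\tfrac{i\theta}2\big).\tag{3.6}$$

Thus

$$V=-2\dim G\int_p\ln\left|\frac{Z(\theta)}{Z(0)}\right| .\tag{3.7}$$

For general $N$, the term bilinear in $\kappa_a$ and $\kappa_b$ is found by switching off the other branes. Expanding (3.7) and setting $x_{ab}=|y_a-y_b|/L$, we get

$$\mathcal E=-2\dim G\sum_{a<b}\kappa_a\kappa_b\,\sin^2\tfrac{\theta_{ab}}2\;\frac{\cosh\big(pL(1-2x_{ab})\big)}{\sinh^2(pL/2)}+O(\kappa^3).\tag{3.8}$$

Equation (3.5) also gives the potential of the bulk scalars, whose masses were not computed in [2]. Consider the antipodal model with $G$ non-Abelian and $\phi_a=0$. Work on a joint eigenspace of $\mu$ and $W=e^{i\alpha}$, and set $\omega^2=p^2+\mu^2$.

The two $SU(2)_R$ components decouple, and each gives a $2\times2$ monodromy built from the same arc matrix $B$. Its trace differs from the aligned one only in the coefficient of $K_1K_2/p^2$, which is $B_{11}B_{22}=1+B_{12}^2$ instead of $B_{12}^2$. Hence

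$$\mathcal E=-2\sum_{(\mu,\alpha)}\ln\left[1+\frac{K_1K_2/4p^2}{\big(1+\frac{K_1K_2}{4\omega^2}\big)\sinh^2\frac{\omega L}2+\frac{K_1+K_2}{4\omega}\sinh\omega L+\sin^2\frac\alpha2}\right].\tag{3.9}$$

The denominator increases with $\mu^2$ and with $\sin^2(\alpha/2)$. So $\Sigma=A_5=0$ is a global minimum on the locus $\phi_a=0$.

For the canonical zero modes, $\sum\mu^2=g_4^2C_2(G)\Sigma^2$ and $\sum\alpha^2=g_4^2C_2(G)L^2A_5^2$. Expanding (3.9) and using (B.3), we find that the leading logarithms of the three-loop masses are

$$\big(m_\Sigma^2,\;m_{A_5}^2\big)=\frac{g_4^6\,C_2(G)\,T_1T_2}{(8\pi^2)^3L^2}\,\ln^2(Lm_S)\,\Big(48\,\zeta(3),\;80\,[\zeta(3)-\zeta(5)]\Big).\tag{3.10}$$

It was suggested in [2] that the gaugino zero modes acquire a Dirac mass $\lambda_1\lambda_2$. The antipodal model, however, is invariant under $y\to-y$ combined with a sign change of $A_5$, $\Sigma$, $\lambda_2$ and $\psi_2$. This symmetry forbids the Dirac mass at the origin to all orders in perturbation theory.

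## 4 Resummed corrections to the brane Lagrangians

We now return to general $N$ and a general background. Regard $\mathcal E$ as a function of arbitrary positive definite matrices $K_a$, at fixed $\nabla$.

For a complex adjoint vector $e$, let $(f,h)$ solve $\mathcal O(f,h)=\big(u_ae\,\delta(y-y_a)/p,\,0\big)$, and define $\Delta_ae=u_a^\dagger f(y_a)$. Then $\Delta_a$ is the scalar part of the dressed propagator of $u_a^\dagger\lambda$, with both ends on brane $a$.

In $d\ln\det\mathcal O={\rm Tr}\,\mathcal O^{-1}d\mathcal O$, the upper block contributes $\sum_a{\rm tr}(dK_a\Delta_a)$. The lower block contributes the complex conjugate, because $\mathcal O$ commutes with the antilinear map $(f,h)\mapsto(\epsilon h^*,\epsilon f^*)$. We will see that $\Delta_a$ is Hermitian, so

$$d\mathcal E=-2\sum_a{\rm tr}\big[dK_a\,(\Delta_a-\Delta_a^\parallel)\big].\tag{4.1}$$

To determine the sign, eliminate $h=\nabla f/p$. On the arcs $f$ obeys $(p^2+\nabla^\dagger\nabla)f=0$, and its jumps across brane $b$ are

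$$[\nabla f]_b=K_bP_bf-\delta_{ab}\,u_ae,\qquad p^2\,[f]_b=K_b^T(1-P_b)\nabla f.\tag{4.2}$$

Call $f$ admissible if it is smooth on each closed arc and $P_bf$ is continuous at $y_b$ for every $b$. On admissible functions define

$$\begin{aligned}I[f]={}&2\,{\rm Re}\;e^\dagger u_a^\dagger f(y_a)-\int_{\rm arcs}dy\,\big(|\nabla f|^2+p^2|f|^2\big)\\&-\sum_b\Big(f^\dagger K_bP_bf\,\big|_{y_b}+p^2\,[f]_b^\dagger(K_b^T)^{-1}[f]_b\Big).\end{aligned}\tag{4.3}$$

Varying $f$ inside an arc gives the bulk equation. Varying $P_bf(y_b)$ gives the $P_b$ component of the first condition in (4.2). Varying the two one-sided values of $(1-P_b)f$ gives the second condition on each side of the brane, and hence the rest of the first.

The quadratic part of $I$ is a negative definite Hermitian form. The solution of (4.2) is therefore the unique maximizer, $\Delta_a$ is Hermitian, and

$$e^\dagger\Delta_ae=\max_fI[f].\tag{4.4}$$

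Now align all branes with $u_a$. The maximizer of the aligned problem has the form $u_af_0$, with $f_0$ continuous. It is therefore admissible in the original problem too. On this function the jump terms vanish, and the two functionals differ only in that $K_b$ is weighted by $\cos^2(\theta_{ab}/2)$ instead of 1. Using it as a trial function in (4.4), we obtain

$$e^\dagger(\Delta_a-\Delta_a^\parallel)\,e\;\ge\;\sum_b\sin^2\tfrac{\theta_{ab}}2\;f_0(y_b)^\dagger K_b\,f_0(y_b)\;\ge\;0.\tag{4.5}$$

Suppose the left side vanishes, and choose $b$ with $\theta_{ab}\neq0$. Then $f_0(y_b)=0$. Moreover $u_af_0$ maximizes $I$, so it satisfies (4.2). Since it has no jump and $(1-P_b)u_a\ne0$, we also have $\nabla f_0=0$ on both sides of $y_b$. Transporting these vanishing data in both directions up to $y_a$ gives $f_0\equiv0$, which forces $e=0$.

Thus $\Delta_a-\Delta_a^\parallel$ is positive definite for every $a$. Integrating (4.1) along a straight line yields our main result:

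$$\boxed{\;K_a'\ge K_a\ \text{ for all }a,\quad K'\neq K\qquad\Longrightarrow\qquad\mathcal E(K')<\mathcal E(K).\;}\tag{4.6}$$

The argument uses the periodicity of the constant doublet $u_a$. It does not apply in the presence of a Scherk–Schwarz twist, where the scalar masses are indeed positive [8].

Consider first the mass at the origin of a scalar in the representation $r$ on brane $a$. The gaugino diagram contributes $-4g_5^2C_2(r)\int_p\Delta_a$, as one reads off from (3.1) and (4.1). The bosonic diagrams do not depend on the orientations, and they cancel it in the aligned theory. Tadpoles vanish by gauge invariance, or for $U(1)$ by ${\rm tr}\,t={\rm tr}\,t^3=0$. Hence

$$m_a^2=-4g_5^2\,C_2(r)\int_p\big(\Delta_a-\Delta_a^\parallel\big)<0.\tag{4.7}$$

Every charged scalar on every brane is tachyonic, whatever the positions and angles. Physically, the matter on a distant brane screens the gauge coupling fully, but screens the gaugino coupling only to the extent that the two branes are aligned. The negative fermion loop then outweighs the bosonic loops.

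For the antipodal model, write $S=\sinh\pi Rp$ and $C=\cosh\pi Rp$. Then $Z(\pi)=(S+\kappa_1C)(S+\kappa_2C)$ and $Z(0)=Z(\pi)-\kappa_1\kappa_2$. Differentiating (3.7) gives the resummed mass

$$m_1^2=-\frac{g_5^2\,C_2(r)}{4\pi^2}\int_0^{m_S}\frac{\kappa_2\;p^2\,dp}{(S+\kappa_1C)\big[(1+\kappa_1\kappa_2)S+(\kappa_1+\kappa_2)C\big]}.\tag{4.8}$$

For a general configuration, the two-loop term follows from (3.8):

$$m_a^2=-\frac{g_4^4\,C_2(r)}{64\pi^4L^2}\sum_{b\ne a}T_b\,\sin^2\tfrac{\theta_{ab}}2\;F_{4,1}(x_{ab}),\tag{4.9}$$

with $F_{s,k}$ given in (B.1). In the antipodal model this is

$$m_1^2=-\Big(\frac{g_4^2}{4\pi}\Big)^2C_2(r)\,T_2\,\frac{6\,\zeta(3)}{\pi^2(2\pi R)^2}\Big(\ln(2\pi Rm_S)-1.091\ldots\Big).\tag{4.10}$$

This is $-1/4$ times eq. (4.14) of [2]. Appendix C traces the difference, and two independent checks confirm our sign and normalization.

First, eqs. (3.22) and (3.25) of [4] give, for an interval of length $\ell$,

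$$m^2=-g_4^4C_2(r)\int_p\frac{\ell^2}{\sinh^2p\ell}\,\big(3\tilde C_1-4\tilde C_{1/2}+\tilde C_0\big),$$

where the $\tilde C_s$ are the current correlators on the distant brane. For $\ell=\pi R$ and equal $g_4$, the brane-to-brane propagator is the same as ours. In the antipodal model the gaugino term is absent and $\tilde C_0=\tilde C_1=z_2/g_5^2$. This reproduces (4.10).

Second, let $\kappa_1\to0$ and $\kappa_2\to\infty$ in (4.8). The bosons that couple to the first brane then have half-integer Kaluza–Klein masses, while its gaugino keeps integer ones. This is the maximally twisted Scherk–Schwarz spectrum with bosons and fermions interchanged. Equation (4.8) becomes $-7\zeta(3)g_4^2C_2(r)/(16\pi^4R^2)$, which is exactly minus the Scherk–Schwarz mass, eq. (3.11) of [8] at $q_R=1/2$.

The instability is not confined to the origin. Suppose some brane carries at least $2\dim r$ copies of a traceless representation $r$ of index $T(r)>0$. At any point of moduli space, a flavour rotation moves the expectation values of these fields into the first $\dim r$ copies. Give the next $\dim r$ copies, viewed as a square matrix, the value $v\mathbb 1$. This leaves (2.4) unchanged and adds $2g_5^2T(r)v^2\,\mathbb 1$ to $K_a$. By (4.6), $V$ decreases strictly with $v^2$. In this case *the potential has no local minimum anywhere on the classical moduli space.*

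## 5 Casimir energy and force

Monotonicity bounds the vacuum energy from both sides. Since $\mathcal E=0$ when all $K_a$ vanish, (4.6) gives $\mathcal E<0$. It also shows that $\mathcal E$ exceeds its limit for $K_a=k\mathbb 1$, $k\to\infty$, which is computed in appendix A. With $\omega_a^2=p^2+\mu_a^2$ and $\theta_a=\theta_{a,a+1}$,

$$0>\mathcal E>-\sum_a{\rm tr}\ln\left[1+\frac{\omega_a^2\,\sin^2(\theta_a/2)}{p^2\sinh^2\omega_al_a}\right]\ge-\dim G\sum_a\ln\left[1+\frac{\sin^2(\theta_a/2)}{\sinh^2pl_a}\right].\tag{5.1}$$

The last step holds because $\omega/\sinh\omega l$ is decreasing. The last logarithm equals $2\sum_{n\ge1}(1-\cos n\theta_a)e^{-2npl_a}/n$. Integrating over $p$, we find that on the whole classical moduli space

$$\boxed{\;0>V>V_\infty=-\frac{3\dim G}{32\pi^2}\sum_a\frac1{l_a^4}\sum_{n\ge1}\frac{1-\cos n\theta_a}{n^5}.\;}\tag{5.2}$$

The lower bound is sharp whenever every brane admits an expectation value $v\mathbb 1$ as in section 4. Take $\Sigma=0$ and let $v\to\infty$ on all branes. By monotone convergence $V\to V_\infty$, up to the exponentially small effect of the cutoff.

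In this limit the branes become perfect mirrors, and each arc becomes a Scherk–Schwarz interval with twist $\theta_a/2\pi$. Each term of $V_\infty$ agrees with the vector multiplet contribution in eq. (3.4) of [9], measured from its untwisted value. For the antipodal model,

$$V_\infty=-\frac{93\,\zeta(5)\dim G}{256\,\pi^6R^4}.\tag{5.3}$$

The limit is approached once $v\gg1/(g_4L)$, which can be far below $m_S$.

At the origin, the three-loop energy follows from (3.8):

$$E=-\frac{g_4^4\dim G}{1024\,\pi^6L^4}\sum_{a<b}T_aT_b\,\sin^2\tfrac{\theta_{ab}}2\;F_{6,2}(x_{ab}).\tag{5.4}$$

In the antipodal model this is

$$E=-\frac{g_4^4\,T_1T_2\dim G}{\pi^2(4\pi)^4}\,\frac{\Gamma(6)\zeta(5)}{(2\pi R)^4}\Big[\big(\ln(2\pi Rm_S)-1.679\big)^2+0.203\Big],\tag{5.5}$$

which is again $-1/4$ times the result of [2].

We now determine the sign of the force to all orders in the $\kappa_a$. Take $\mu=0$, $W=1$ and $K_a=2p\kappa_a\mathbb 1$. This includes the origin, the rays $\phi_a=v_a\mathbb 1$, and every vacuum of the $U(1)$ theory. For each generator,

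$$\mathcal O=p-\tau_1\partial_y+2\sum_a\kappa_a\Pi_a\,\delta(y-y_a),\qquad\Pi_a=\tfrac12(1+\tau_3\,\vec n_a\cdot\vec\sigma).\tag{5.6}$$

The free propagator carries the component with $\tau_1=-1$ to the right and the one with $\tau_1=+1$ to the left. Let $\mathcal H$ be the matrix that moves each component to the next brane in its direction, with the factor $e^{-pl}$ for the arc traversed. Between brane positions, the free propagator is $(1-\mathcal H)^{-1}-\frac12$. Its ambiguity at coincident points is proportional to $\tau_1$, and drops out because $\Pi_a\tau_1\Pi_a=0$.

Let $\kappa\Pi$ be the block-diagonal matrix with entries $\kappa_a\Pi_a$. The determinant relative to the free one is

$$\det\Big[1+2\kappa\Pi\Big(\frac1{1-\mathcal H}-\frac12\Big)\Big]=\frac{\det(1+\kappa\Pi)\,\det(1-\mathcal S\mathcal H)}{\det(1-\mathcal H)},\qquad\mathcal S_a=\frac{1-\kappa_a\,\tau_3\,\vec n_a\cdot\vec\sigma}{1+\kappa_a}.\tag{5.7}$$

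Only $\det(1-\mathcal{SH})$ depends on the orientations. Since $\tau_3$ reverses the direction of motion, brane $a$ transmits with amplitude $1/(1+\kappa_a)$ and reflects with amplitude $-\kappa_a\,\vec n_a\cdot\vec\sigma/(1+\kappa_a)$.

Expanding the logarithm gives a sum over closed paths $\gamma$ with a marked first step. The sum converges absolutely, because the magnitudes of the two amplitudes add up to one and $e^{-pl_a}<1$.

A closed path has an even number of reflections. The minus signs therefore cancel, and the ordered product $U_\gamma$ of the matrices $\vec n_a\cdot\vec\sigma$ lies in $SU(2)$. In the aligned theory $U_\gamma=1$. If $\gamma$ has $k_\gamma$ steps and length $\ell_\gamma$, and $w_\gamma>0$ is the product of the magnitudes of its amplitudes, then

$$V=-\dim G\int_p\sum_\gamma\frac{w_\gamma}{k_\gamma}\,\big(2-{\rm tr}\,U_\gamma\big)\,e^{-p\ell_\gamma},\qquad2-{\rm tr}\,U_\gamma\ge0.\tag{5.8}$$

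At fixed $g_5$, $m_S$ and $\phi_a$, the arc lengths enter only through $\ell_\gamma$, which is a linear combination of them with non-negative coefficients. A path that reflects once at each of two misaligned branes, and also winds around the circle, gives a non-zero term that depends on every $l_a$. Hence

$$\frac{\partial V}{\partial l_a}>0\quad\text{for all }a,\qquad V\text{ is concave in }(l_1,\dots,l_N).\tag{5.9}$$

Every arc tends to shrink, so the force is attractive.

There is no stable arrangement of the branes even at fixed $R$. Some pair of neighbours is misaligned, and the path bouncing between them makes $V$ strictly concave in the position of either one. In particular, the antipodal position, which is stationary by symmetry, is the maximum of the two-brane energy.

## 6 Conclusions and outlook

Equation (3.5) gives the effective potential of five-dimensional pseudo-supersymmetry for any configuration of branes, with brane loops and expectation values resummed. Its qualitative behaviour follows from the monotonicity (4.6). Charged brane scalars are tachyonic and the vacuum energy is negative. With enough flavours the scalars run away, and the infimum of the energy is approached when the circle splits into Scherk–Schwarz intervals.

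These results change the picture drawn in [2]. The symmetric vacuum is unstable, and the attractive Casimir force cannot balance an attractive Ramond–Ramond force. The gravitino and anomaly-mediated gaugino masses estimated there assumed a positive vacuum energy and need to be reconsidered. A realistic model cannot obtain positive squark and slepton masses from this mechanism alone.

Beyond the lowest loop orders, our results are established at leading order in $1/n_f$. They leave out superpotentials, gravity and operators suppressed by $m_S$, any of which could stop the runaway. It would be useful to know whether this can give a controlled radiative breaking of the gauge symmetry. The Dirac gaugino mass for non-antipodal branes, where the reflection symmetry of section 3 is absent, also remains to be computed.

## Appendix A: The gaugino determinant

Weyl fermions with a Hermitian kinetic matrix $\mathcal Z$ and a symmetric mass matrix $m$ contribute

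$$-\int_p\ln\det\begin{pmatrix}p\mathcal Z&m^\dagger\\-m&p\mathcal Z^T\end{pmatrix}\tag{A.1}$$

to the potential. For $\mathcal Z=1$ this is the usual $-\int_p{\rm tr}\ln(p^2+m^\dagger m)$, and the general case follows by rescaling the fields. In our model $m=\epsilon\nabla$ and $\mathcal Z=1+p^{-2}\sum_aK_aP_a\delta(y-y_a)$. Conjugating with ${\rm diag}(1,\epsilon)$ and using $\epsilon^{-1}P_a^T\epsilon=1-P_a$ gives (3.2).

To derive (3.5), we first note that $1-\mathcal M$ is invertible for $K_a\ge0$. A solution of $\mathcal O\Psi=0$ obeys $\partial_y(f^\dagger h)=p(|f|^2+|h|^2)$ on the arcs. At a brane, $f^\dagger h$ jumps by $\big(f^\dagger K_aP_af+h^\dagger K_a^T(1-P_a)h\big)/p\ge0$. So no non-zero solution is periodic.

Let $\mathcal M_a$ be the monodromy based just to the right of $y_a$; it is conjugate to $\mathcal M$. For a source $J\delta(y-y_a)$ with $J$ in the range of $\Pi_a={\rm diag}(P_a,1-P_a)$, the jump condition is $[\Psi]_a=\mathcal N_a\Psi-\tau_1J$. Periodicity then gives $\Psi(y_a^+)=-(1-\mathcal M_a)^{-1}\tau_1J$. A variation of $K_a$ changes $\mathcal O$ by $\tau_1\,d\mathcal N_a\,\delta(y-y_a)$, so

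$$d\ln\det\mathcal O=-{\rm tr}\big[(1-\mathcal M_a)^{-1}d\mathcal N_a\big].\tag{A.2}$$

Since $d\mathcal N_a\,\mathcal N_a=0$, we have $d\mathcal M_a=d\mathcal N_a\,\mathcal M_a$. Together with ${\rm tr}\,d\mathcal N_a=0$, this shows that (A.2) equals $d\ln\det(1-\mathcal M)$. Integrating from $K_a=0$, where the aligned and misaligned theories coincide, proves (3.5).

For the limit in (5.1), set $K_a=k\mathbb 1$ and $d=\dim G$. Then $\mathcal N_a=(k/p)\tau_1\Pi_a$ has square zero and rank $2d$ on a space of dimension $4d$. The exterior power $\Lambda^j(1+\mathcal N_a)$ therefore has degree $\min(j,4d-j)$ in $k$.

In $\det(1-\mathcal M)=\sum_j(-1)^j\,{\rm tr}\,\Lambda^j\mathcal M$, the highest power of $k$ thus comes from $j=2d$ alone. Up to factors independent of the orientations, its coefficient is $\prod_a\det(\Pi_{a+1}B_a\tau_1\Pi_a)$, where each factor is a map between the ranges of the two projectors.

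Use the bases $(u_a,0)$ and $(0,v_a)$, with $u_a,v_a$ the columns of an $SU(2)$ matrix. For each eigenvalue of $\mu_a$, the determinant is

$$B_{12}B_{21}\cos^2\tfrac{\theta_a}2+B_{11}B_{22}\sin^2\tfrac{\theta_a}2=\frac{p^2\sinh^2\omega_al_a}{\omega_a^2}+\sin^2\tfrac{\theta_a}2 .\tag{A.3}$$

Here $B=B_a$, $\det B=1$ and $B_{12}=B_{21}=p\sinh(\omega_al_a)/\omega_a$. Dividing by the value at $\theta_a=0$ gives the expression in (5.1).

## Appendix B: Loop integrals

Expanding $\sinh^{-2}(pL/2)=4\sum_{n\ge1}ne^{-npL}$, we find for $0<x<1$ and $s>2$

$$\begin{aligned}F_{s,k}(x)&\equiv L^s\int_0^\infty dp\;p^{s-1}\ln^k\frac{m_S}p\;\frac{\cosh\big(pL(1-2x)\big)}{\sinh^2(pL/2)}\\&=4\,\big(\ln(Lm_S)-\partial_s\big)^k\big[\Gamma(s)H_s(x)\big],\end{aligned}\tag{B.1}$$

where

$$H_s(x)=\frac12\sum_{n\ge1}\left[\frac n{(n-1+2x)^s}+\frac n{(n+1-2x)^s}\right],\qquad H_s(\tfrac12)=\zeta(s-1).\tag{B.2}$$

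The constants $1.091$ and $1.679$ are the first derivatives of $\ln[\Gamma(s)\zeta(s-1)]$ at $s=4$ and $s=6$, and $0.203$ is its second derivative at $s=6$. These three numbers agree with [2].

For (3.10) we use

$$\int_0^\infty\frac{p^4\cosh(pL/2)}{\sinh^3(pL/2)}\,dp=\frac{96\,\zeta(3)}{L^5},\qquad\int_0^\infty\frac{p^5\,dp}{\sinh^4(pL/2)}=\frac{320\,[\zeta(3)-\zeta(5)]}{L^6}.\tag{B.3}$$

The first follows from (B.1) by partial integration. The second follows from $\sinh^{-4}(pL/2)=\frac83\sum_n(n^3-n)e^{-npL}$.

## Appendix C: Comparison with the diagrammatic calculation

Three corrections bring the calculation of [2] into agreement with ours. Equation numbers in this list refer to [2].

1. The measures (4.7) and (5.2) contain a factor 2 for each of the two bulk propagators. It comes from the image term $e^{ik_5(x^5+y^5)}$, which belongs to the orbifold $S^1/\mathbb Z_2$ and is absent on the circle. Both results must be divided by 4.

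2. Inserting (4.9) and (4.10) into (4.6) leaves one overall factor $k^2$. In the signature used there, this becomes $-k_E^2$ under the Wick rotation, whereas (4.11) corresponds to $+k_E^2$. This reverses the sign of $m^2$.

3. In (5.1) the connected vacuum diagrams are equated to $iE$. Since $\langle0|e^{-iHt}|0\rangle$ is their exponential, they equal $-iE$ per unit four-volume. This reverses the sign of $E$.
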